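\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\rk}{rk}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The maximum number of edges and cliques\\ in hypergraphs without large simple cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Erd\H{o}s--Gallai Theorem bounds the number of edges in a graph of given circumference, and Luo extended it to cliques. We prove asymptotically sharp versions of both results for simplicial complexes of any dimension. Over any field, an $r$-uniform hypergraph of average codegree $k$ contains a simple cycle (a minimal support of a nonzero homological cycle) with at least $(1-o(1))k^{r-1}/(r-1)!$ edges, regardless of its number of vertices. Complete hypergraphs show that the constant is best possible. The previous bound, due to Meshulam, Newman and Rabinovich, has order $\sqrt{k}$. As a tool, we prove that the branch-width of every matroid is at most linear in its circumference.
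\end{abstract}

\section{Introduction}

In \cite{EG}, Erd\H{o}s and Gallai showed that a graph with many edges per vertex has a long cycle.

\begin{thm}[Erd\H{o}s and Gallai \cite{EG}]\label{EG}
Let $k\geq 2$. An $n$-vertex graph with circumference at most $k$ has at most $\frac k2(n-1)$ edges.
\end{thm}

Equality holds for connected graphs in which every block is a copy of $K_k$. Luo proved that these graphs also maximize the number $N_s(G)$ of cliques of order $s$.

\begin{thm}[Luo \cite{Luo}]\label{Luo}
Let $n>k\geq 3$ and $s\geq 2$. An $n$-vertex graph $G$ with circumference at most $k$ satisfies
\[N_s(G)\leq \frac{n-1}{k-1}\binom ks.\]
\end{thm}

Sharper bounds for 2-connected graphs were given by Kopylov \cite{Kopy}, Luo \cite{Luo}, and Ning and Peng \cite{NP}.

The form that these theorems take for $r$-uniform hypergraphs ($r$-graphs) depends on the notion of a cycle. Long Berge cycles were treated by F\"uredi, Kostochka and Luo \cite{FKL}. For tight paths the sharp bound is a case of Kalai's conjecture, whose recent proof is presented by Mubayi and Verstra\"ete \cite{MV}. For tight cycles there is no bound of this kind, since B.~Janzer \cite{Jan} found $r$-graphs of arbitrarily large average codegree with no tight cycle at all. We study the cycles that arise when an $r$-graph is viewed as an $(r-1)$-dimensional simplicial complex.

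A \emph{face} of an $r$-graph $H$ is an $(r-1)$-subset of an edge, and $\partial H$ is the set of faces. The \emph{codegree} of a face is the number of edges containing it, so the \emph{average codegree} of $H$ is $r\,e(H)/|\partial H|$. Fix a field $\mathbb F$ and an order of the vertices. The \emph{boundary} of an edge $\sigma=\{v_1<\dots<v_r\}$ is the vector $\sum_i(-1)^i[\sigma-v_i]\in\mathbb F^{\partial H}$.

\medskip
{\bf Definition}. A \emph{simple cycle} is a minimal set of edges whose boundaries are linearly dependent. The \emph{circumference} $c(H)$ is the largest number of edges in a simple cycle of $H$, or $0$ if there is none. The \emph{rank} $\rk(H)$ is the dimension of the span of the boundaries of all edges.
\medskip

These notions do not depend on the order of the vertices. Over $\mathbb F_2$, a simple cycle is a minimal nonempty set of edges that covers every face an even number of times. For $r=2$, simple cycles are ordinary cycles, and a connected $n$-vertex graph has rank $n-1$. The complete $r$-graph $K_k^r$ has rank $\binom{k-1}{r-1}$. Hence
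\begin{equation}\label{complete}
e(K_k^r)=\frac kr\rk(K_k^r)\qquad\text{and}\qquad c(K_k^r)\leq\binom{k-1}{r-1}+1.
\end{equation}

The Erd\H{o}s--Gallai problem for simple cycles was studied by Meshulam, Newman and Rabinovich \cite{MNR}. Using matroid theory, they proved that average codegree $k$ forces a simple cycle with $\Omega(\sqrt k)$ edges. We know of no later improvement. For complete $r$-graphs, Mathew, Newman, Rabinovich and Rajendraprasad \cite{MNRR} constructed simple cycles that nearly attain the bound in (\ref{complete}).

Our main result determines the answer asymptotically, for every $r$ and every field.

\begin{thm}\label{main}
For every $r\geq3$ and $\eps>0$ there is $k_0$ such that the following holds for all $k\geq k_0$, over every field. If $H$ is a nonempty $r$-graph with $e(H)\geq\frac kr\rk(H)$, then
\[c(H)\geq(1-\eps)\frac{k^{r-1}}{(r-1)!}.\]
In particular, this holds whenever $H$ has average codegree at least $k$.
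\end{thm}

The last assertion follows from $\rk(H)\leq|\partial H|$. By (\ref{complete}), neither the exponent nor the constant can be improved. Note that $k_0$ does not depend on the number of vertices of $H$.

We deduce the analogue of Theorem \ref{Luo}. Let $N_s(H)$ be the number of copies of $K_s^r$ in $H$.

\begin{cor}\label{cliques}
Let $s\geq r\geq3$ and $\eps>0$, and let $k$ be a sufficiently large integer. If $H$ is an $n$-vertex $r$-graph with $c(H)\leq\binom{k-1}{r-1}+1$, then
\[N_s(H)\leq(1+\eps)\frac{\rk(H)}{\binom{k-1}{r-1}}\binom ks\leq(1+\eps)\frac{\binom{n-1}{r-1}}{\binom{k-1}{r-1}}\binom ks.\]
\end{cor}

For sharpness, let $n$ be large compared with $k$. By R\"odl's theorem \cite{Rodl}, we can place $(1-o(1))\binom n{r-1}/\binom k{r-1}$ copies of $K_k^r$ on $n$ vertices so that no two share a face. Every simple cycle of their union lies in a single copy.

The main difficulty in Theorem \ref{main} is that $H$ may be arbitrarily sparse. We overcome it with a theorem on matroids. For a matroid $M$ on a set $E$, let $c(M)$ be the size of a largest circuit (or $0$), and let $\lambda(A)=\rk(A)+\rk(E-A)-\rk(E)$. The \emph{branch-width} of $M$ is the least $w$ for which there is a cubic tree with leaf set $E$ such that every edge of the tree splits $E$ into sets $A$ and $E-A$ with $\lambda(A)\leq w$. (Many authors add $1$ to $\lambda$.)

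\begin{thm}\label{bw}
Every matroid $M$ has branch-width at most $26\,c(M)$.
\end{thm}

Uniform matroids show that this is sharp up to the constant. It is a matroid counterpart of Birmel\'e's theorem \cite{Bir} that the tree-width of a graph with a cycle is less than its circumference. The best earlier bound that we know is quadratic. It comes from Seymour's lemma that contracting a largest circuit of a connected matroid lowers the circumference; see \cite{DOO,DKO}. Our proof also contracts large circuits successively.

Section 2 contains the proof of Theorem \ref{bw}. In Section 3 we use it to find a subhypergraph of $H$ with $O(k)$ vertices and average codegree $(1-o(1))k$, in which we construct the cycle. Corollary \ref{cliques} is derived in Section 4.

\section{Proof of Theorem \ref{bw}}

We follow the terminology of \cite{Oxley}. The \emph{nullity} of a set $X$ in a matroid $N$ is $|X|-\rk(X)$. Pairwise disjoint sets are \emph{skew} if the rank of their union is the sum of their ranks. For disjoint $X$ and $Y$, let $\kappa(X,Y)=\min\{\lambda(A):X\subseteq A\subseteq E-Y\}$. We use three standard facts.
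\begin{itemize}
\item Contraction does not increase the circumference.
\item If $Z$ is a circuit of $N$, then $Z-X$ is a union of circuits of $N/X$.
\item In a set of nullity $2$, the union of the circuits is partitioned into series classes, and the circuits are exactly the complements of these classes in the union.
\end{itemize}

{\bf Definition}. Let $C_1,\dots,C_j$ be skew circuits of $N$ with union $T$, and let $D$ be a circuit of $N/T$. In $N/(T-C_i)$, the set $C_i\cup D$ has nullity $2$. So $C_i$ is partitioned into classes such that the circuits in $C_i\cup D$ other than $C_i$ are the sets $D\cup(C_i-X)$, where $X$ is a class. We call these the \emph{classes of $D$ on $C_i$}, and say that $D$ \emph{touches} $C_i$ if there are at least two of them.
\medskip

Thus $D$ is independent in $N/(T-C_i)$ if it touches $C_i$, and is a circuit of $N/(T-C_i)$ otherwise.

\begin{lem}\label{lift}
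If $X_i$ is a class of $D$ on $C_i$ for each $i$, then $D\cup\bigcup_i(C_i-X_i)$ is a circuit of $N$.
\end{lem}

\begin{proof}
Delete an element $y_i\in X_i$ from each $C_i$. This leaves a basis $I$ of $T$, and $D\cup I$ contains a unique circuit $Z$ of $N$. On contracting $I-C_i$, we see that $Z\cap(D\cup C_i)$ is the unique circuit of $N/(T-C_i)$ in $D\cup(C_i-y_i)$. That circuit is $D\cup(C_i-X_i)$.
\end{proof}

\begin{lem}\label{tie}
Let $C$ be a circuit of $N$, and let $D,D'$ be circuits of $N/C$ whose union has nullity $2$ in $N/C$. Suppose that $D$ has exactly two classes $X,Y$ on $C$, that $D'$ has exactly two classes $X',Y'$, and that $X\cap X'$ and $Y\cap Y'$ are nonempty. Then $N$ has a circuit $Z\subseteq C\cup D\cup D'$ with $Z\cap C=X\sd X'$ and $D\sd D'\subseteq Z$.
\end{lem}

\begin{proof}
Take $x\in X\cap X'$ and $y\in Y\cap Y'$. The set $(C-x)\cup D\cup D'$ has nullity $2$. It contains the distinct circuits $D\cup Y$ and $D'\cup Y'$, both of which contain $y$. So it has a unique circuit $Z$ avoiding $y$, and $Z$ lies between the symmetric difference and the union of these two circuits. Hence $Z$ contains $D\sd D'$ and $X\sd X'$, and misses $X\cap X'$. The definition of $Z$ is symmetric in $x$ and $y$, so $Z$ also misses $Y\cap Y'$.
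\end{proof}

We call $Z$ a \emph{tie} of $D$ and $D'$. Any two bipartitions of $C$ into nonempty classes can be labeled as in Lemma \ref{tie}. They \emph{cross} if all four intersections of classes are nonempty, and then the lemma also applies with $X'$ and $Y'$ interchanged. Their \emph{distance} is $\min\{|X\sd X'|,|X\sd Y'|\}$. This distance satisfies the triangle inequality.

The next lemma is a form of Tutte's linking theorem \cite{Tutte}.

\begin{lem}\label{link}
If $X$ and $Y$ are skew in $N$, then some set $J$ disjoint from $X\cup Y$ is independent in both $N/X$ and $N/Y$, and has nullity at least $\kappa(X,Y)$ in $N/(X\cup Y)$.
\end{lem}

\begin{proof}
By the matroid intersection theorem, there are a common independent set $J\subseteq E-X-Y$ and a partition $(A,B)$ of $E-X-Y$ with
\[|J|=\rk(A\cup X)-\rk(X)+\rk(B\cup Y)-\rk(Y)\geq\kappa(X,Y)+\rk(N/(X\cup Y)).\qedhere\]
\end{proof}

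The key step shows that if nearly largest skew circuits are well linked, then contracting two of them and a few more elements destroys all nearly largest circuits.

\begin{lem}\label{key}
Let $N$ be a connected matroid with circumference $c$, and let $0<\delta\leq c/12$. Let $C_1,\dots,C_j$ be skew circuits of size at least $c-\delta$ with union $T$, and suppose $\kappa(C_1,T-C_1)>6\delta$. Then there are an index $i\neq1$ and a set $L$ with $|L|\leq2\delta$ such that $c(N/(C_1\cup C_i\cup L))<c-\delta$.
\end{lem}

\begin{proof}
Put $b=c-\delta$ and $a=(c-3\delta)/2$. Note that $a>c/3$ and $a>4\delta$. Let $T'$ be the union of any subfamily of the $C_i$, and let $Z$ be a circuit of $N/T'$ that touches $h$ members of this subfamily. Choosing smallest classes in Lemma \ref{lift} gives
\begin{equation}\label{half}
|Z|\leq c-hb/2.
\end{equation}
So $h\leq2$, and $|Z|\leq\delta$ if $h=2$. Lemma \ref{lift} also shows that $h\geq1$ if $Z$ is independent in $N$.

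Apply Lemma \ref{link} to $C_1$ and $T-C_1$ to obtain $J$. Let $\mathcal D$ be the set of fundamental circuits of $(N/T)|J$ with respect to some basis. Then $|\mathcal D|>6\delta$, and the union of any two members has nullity $2$ in $N/T$. Each $D\in\mathcal D$ touches $C_1$. It also touches some other $C_i$, since otherwise Lemma \ref{lift} would make it dependent in $N/C_1$. Hence $D$ touches exactly two of the circuits, and $1\leq|D|\leq\delta$.

If $X$ is a class of $D$ on a touched circuit $C_i$, then $|C_i-X|\leq c-b/2$ by Lemma \ref{lift}, so $|X|\geq a>c/3$. Thus there are exactly two classes, and their sizes lie between $a$ and $c-b/2=a+2\delta$. Say that two members of $\mathcal D$ \emph{cross on $C_i$} if their bipartitions of $C_i$ cross. We claim that
\begin{equation}\label{equiv}
\mbox{\em not crossing on $C_1$ is an equivalence relation on $\mathcal D$, with classes of size at most $3\delta$.}
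\end{equation}

Let $Z$ be a tie of distinct $D,D'\in\mathcal D$, formed with $C_1$ in $N/(T-C_1)$. Since $J$ is independent in that matroid, $Z$ meets $C_1$. So the two bipartitions of $C_1$ are different. Also $Z$ is independent in $N$, because $C_1$ is the only circuit of $N$ in $C_1\cup J$. By (\ref{half}), $|Z|\leq c-b/2$, and so $|C_1-Z|\geq a$. If the bipartitions cross, this holds for both ties, and their distance is at least $a$. If they do not cross, a class of one is contained in a class of the other, and their distance is at most $2\delta$. As $a>4\delta$, not crossing is transitive.

Now fix a class $X_0$ of some $D$ on $C_1$. For each member equivalent to $D$, take its class $X$ with $|X\sd X_0|\leq2\delta$. Two of these sets differ in fewer than $a$ elements, so they intersect, and so do their complements. Hence they are nested. Their sizes are therefore distinct, and there are at most $2\delta+1\leq3\delta$ of them. This proves (\ref{equiv}). Next,
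\begin{equation*}
\mbox{\em all members of $\mathcal D$ touch the same two circuits.}
\end{equation*}

There are at least two equivalence classes, so it suffices to consider $D,D'$ that cross on $C_1$. Suppose that $D$ touches $C_i$ and $D'$ touches $C_{i'}$, where $1,i,i'$ are distinct. Take a tie $Z$ as above, so that $|Z|\geq a>\delta$. In $N/(T-C_i)$ the set $D$ is independent, so $D\cup D'$ has nullity less than $2$, and its only circuit is $D'$. Since $Z-C_1$ contains $D-D'$, it is not a union of circuits of $N/(T-C_i)$. Hence $Z$ is not a circuit of $N/(T-C_1-C_i)$. In other words, as a circuit of $N/(T-C_1)$, it touches $C_i$. In the same way it touches $C_{i'}$, contradicting (\ref{half}).

So we may assume that every $D\in\mathcal D$ touches just $C_1$ and $C_2$. By Lemma \ref{lift}, each $D$ is a circuit of $N/(C_1\cup C_2)$, and the union of any two still has nullity $2$ there. From now on let $T=C_1\cup C_2$. As $J$ is independent in $N/C_1$ and in $N/C_2$, the proof of (\ref{equiv}) applies to both circuits. Since $|\mathcal D|>6\delta$, some $D,D'\in\mathcal D$ cross on both $C_1$ and $C_2$. On each of the two circuits, their distance is at least $a$.

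Put $L=D\cup D'$ and $U=T\cup L$, and suppose that $N/U$ has a circuit $C^*$ of size at least $b$. Then
\begin{equation*}
\mbox{\em some circuit $F$ of $N/U$ with $|F|\geq b/2$ is independent in $N$.}
\end{equation*}

If $C^*$ is independent in $N$, take $F=C^*$. Otherwise $C^*$ is a circuit of $N$ that is skew to $U$. As $N$ is connected, Lemma \ref{link} gives a circuit $D^*$ of $N/(U\cup C^*)$ that is independent in $N/U$ and in $N/C^*$. It touches $C^*$ in $N/U$, and we take $F=D^*\cup(C^*-X)$ for a smallest class $X$.

Call a circuit of $N/T$ a \emph{lift} if it lies between $F$ and $F\cup L$. By (\ref{half}), no lift touches both $C_1$ and $C_2$. In each of $N/C_1$ and $N/C_2$ the set $L$ is independent, so $F\cup L$ contains at most one circuit. Therefore, for each $i\in\{1,2\}$, at most one lift fails to touch $C_i$.

Let $x\in D-D'$ and $x'\in D'-D$ be the elements that define these fundamental circuits. Then $L-x-x'$ is a basis of $L$ in $N/T$, so there is a lift $W$ avoiding $x$ and $x'$. Suppose $W$ touches neither circuit. Then it is a circuit of $N$, so it contains an element $y\in L$. As $L-y$ spans $L$ in $N/T$, another lift avoids $y$. That lift must touch both circuits, which is impossible. So by symmetry we may assume that $W$ touches $C_1$ only. Then $W$ is the only circuit of $N/C_1$ in $F\cup L$.

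Every class $X$ of $W$ on $C_1$ satisfies $|C_1-X|\leq c-|W|\leq c-b/2$, so again there are exactly two classes. By the triangle inequality, we may assume that the bipartitions of $W$ and $D$ on $C_1$ have distance at least $a/2$. The set $W\cup D\subseteq(F\cup L)-x'$ has nullity $2$ in $N/T$. Let $Z$ be a tie of $W$ and $D$ in $N/C_2$. It contains $F$, the element $x$, and at least $a/2$ elements of $C_1$. Since $x\notin W$, the set $Z-C_1$ is not a union of circuits of $N/C_1$. Hence $Z$ is independent in $N$. Now (\ref{half}) gives $b/2+a/2\leq c-b/2$, that is, $a\leq2\delta$, a contradiction.
\end{proof}

A \emph{tangle of order $\theta$} in $M$ is a family $\mathcal T$ of sets $A$ with $\lambda(A)<\theta$ such that
\begin{itemize}
\item[(T1)] if $\lambda(A)<\theta$, then $A\in\mathcal T$ or $E-A\in\mathcal T$;
\item[(T2)] $E$ is not the union of at most three members of $\mathcal T$;
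\item[(T3)] $E-x\notin\mathcal T$ for all $x\in E$.
\end{itemize}
By the duality theorem of Robertson and Seymour \cite{RS} (see also \cite{GGRW}), a matroid of branch-width at least $\theta\geq2$ has a tangle of order $\theta$.

\medskip
{\em Proof of Theorem \ref{bw}}. If $M$ has no circuit, then $\lambda$ is identically $0$. Otherwise, suppose that $M$ has a tangle $\mathcal T$ of order $\theta=26c(M)+1$. Choose $S\in\mathcal T$ minimizing $\lambda(S)+26c(M/S)$, and subject to this maximal. Put $N=M/S$, $c=c(N)$ and $\theta'=\theta-\lambda(S)$. Comparison with $\emptyset\in\mathcal T$ gives $\theta'>26c$. For $X\subseteq E-S$ define
\[\rho(X)=\min\bigl(\{\theta'\}\cup\{\lambda(S')-\lambda(S):S\cup X\subseteq S'\in\mathcal T\}\bigr).\]
By the choice of $S$, we have $\rho(X)\geq1$ for $X\neq\emptyset$, and
\begin{equation}\label{drop}
c(N/X)\geq c-\rho(X)/26\quad\text{whenever }\rho(X)<\theta'.
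\end{equation}

Suppose $S_1,S_2\in\mathcal T$ contain $S$. By (T1) and (T2), each of $S_1\cap S_2$ and $S_1\cup S_2$ is in $\mathcal T$ if its value of $\lambda$ is below $\theta$. In particular $\lambda(S_1\cap S_2)\geq\lambda(S)$. Submodularity of $\lambda$ now gives $\rho(X\cup Y)\leq\rho(X)+\rho(Y)$. Every singleton belongs to $\mathcal T$, and $\lambda(S+x)\leq\lambda(S)+1$, so in the same way $\rho(\{x\})\leq1$. Hence $\rho(X)\leq|X|$.

Let $(A,B)$ be a partition of $E-S$ with $\lambda_N(A)<\theta'$. Then
\[\lambda(S\cup A)-\lambda_N(A)=\rk(B)+\rk(S)-\rk(B\cup S)\leq\lambda(S),\]
and likewise for $S\cup B$. One of $S\cup A$ and $S\cup B$ is in $\mathcal T$, since otherwise $A,B,S$ violate (T2). Therefore
\begin{equation}\label{kappa}
\kappa_N(X,Y)\geq\min\{\rho(X),\rho(Y)\}\quad\text{for disjoint }X,Y\subseteq E-S.
\end{equation}
So $N$ is connected. It has at least two elements by (T2) and (T3), and thus $c\geq2$.

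We now choose skew circuits of $N$, beginning with a largest circuit $C_1$. Suppose $C_1,\dots,C_j$ have been chosen. Let $T$ be their union and $t=\max_i\rho(C_i)$, so $1\leq t\leq c$. We maintain that every $C_i$ has size at least $c-t/12$. If $\rho(T)<2t$, then (\ref{drop}) gives a circuit $C_{j+1}$ of $N/T$ of size at least $c-t/12$. It touches no $C_i$, by Lemma \ref{lift} and because $\frac32\cdot\frac{11}{12}c>c$. So it is a circuit of $N$ that is skew to $T$, and we continue.

As $N$ is finite, we eventually have $\rho(T)\geq2t$. Renumber so that $\rho(C_1)=t$. Then $\rho(T-C_1)\geq t$, and (\ref{kappa}) gives $\kappa_N(C_1,T-C_1)\geq t$. Apply Lemma \ref{key} with $\delta=t/12$. The set $U=C_1\cup C_i\cup L$ satisfies $c(N/U)<c-\delta$ and $\rho(U)\leq2t+2\delta=26\delta<\theta'$. This contradicts (\ref{drop}).
\qed

\section{Proof of Theorem \ref{main}}

Throughout this section $d=r-1$. Our first goal is the dense case of the theorem.

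\begin{lem}\label{dense}
Let $r\geq3$ and $\alpha,\eps>0$, and let $m$ be sufficiently large. Let $G$ be a nonempty $m$-vertex $r$-graph with average codegree $k$, in which every face has codegree at least $\alpha m$. Then $c(G)\geq(1-\eps)k^d/d!$.
\end{lem}

We will pack copies of one bounded simple cycle into $G$, and then join them by chains of octahedra. The passage from a fractional packing to an integral one is in the spirit of Haxell and R\"odl \cite{HR}. Gluing small pieces along edges is familiar from the construction of surfaces in hypergraphs, as in \cite{GHMN}. We use the following two known results.

\begin{lem}[Erd\H{o}s \cite{Erd}, Erd\H{o}s and Simonovits \cite{ES}]\label{super}
For all $h,s$ and $\beta>0$ there is $\beta'>0$ such that, for large $m$, every subset of $[m]^h$ of size at least $\beta m^h$ contains at least $\beta'm^{hs}$ products $X_1\times\dots\times X_h$ of pairwise disjoint $s$-sets.
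\end{lem}

\begin{lem}[Kahn \cite{Kahn}]\label{kahn}
For all $h$ and $\eps>0$ there is $\zeta>0$ with the following property. Suppose a family of $h$-sets carries nonnegative weights with sum $\nu$. If the members containing any given point have total weight at most $1$, and the members containing any two given distinct points have total weight at most $\zeta$, then the family has at least $(1-\eps)\nu$ pairwise disjoint members.
\end{lem}

We need four more lemmas. The first is the gluing operation.

\begin{lem}\label{glue}
Let $A$ and $B$ be distinct simple cycles with a common edge $\sigma$, and suppose their only common faces are the faces of $\sigma$. Then $(A\cup B)-\sigma$ is a simple cycle.
\end{lem}

\begin{proof}
The only common edge is $\sigma$. Let $z_A,z_B$ be the linear dependencies on $A,B$ in which $\sigma$ has coefficient $1$. Then $z_A-z_B$ is a dependency with support $(A\cup B)-\sigma$. Write an arbitrary dependency on this set as $x-y$, with $x$ supported on $A-\sigma$ and $y$ on $B-\sigma$. The common boundary of $x$ and $y$ is supported on the faces of $\sigma$, and its own boundary is zero. Since a simplex is acyclic, it is the boundary of $\mu\sigma$ for some $\mu\in\mathbb F$. Thus $x-\mu\sigma=-\mu z_A$ and $y-\mu\sigma=-\mu z_B$, so $x-y$ is a multiple of $z_A-z_B$.
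\end{proof}

In an $r$-partite $r$-graph, a face has \emph{type $i$} if it misses the $i$th part. If the vertices are ordered part by part, a face has the same sign in all boundaries in which it occurs. So a dependency is a weighting of the edges that sums to zero at each face. For example, the \emph{octahedron}, that is, the complete $r$-partite $r$-graph with parts of size $2$, is a simple cycle. It has $r/2$ faces per edge, whereas we need a simple cycle with about one face per edge.

\begin{lem}\label{gadget}
For $r\geq3$ and $t\geq2$ there is an $r$-partite $r$-graph $Q$ with $q\geq2t$ edges that is a simple cycle over every field and has the following properties.
\begin{itemize}
\item[(i)] It has $q/2$ faces of type $1$, $q/2$ faces of type $2$, and at most $2rq/t$ other faces.
\item[(ii)] It has two edges, called \emph{ports}, such that each $(r-2)$-subset of a port lies in at least $2t$ faces.
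\end{itemize}
\end{lem}

\begin{proof}
Take three vertices $u,v,w$ and the following internally disjoint paths: a $u,v$-path $P$ of length $2t$, and for each $i\in\mathbb Z_t$ a $v,w$-path $A_i$ and a $w,u$-path $B_i$, both of length $2$. Their union is a bipartite graph with $6t$ edges, and its two sides will be the first two parts of $Q$. Define cycles $\gamma_j$ for $j\in\mathbb Z_{2t}$ by
\[\gamma_{2i}=P\cup A_i\cup B_i,\qquad\gamma_{2i+1}=P\cup A_{i+1}\cup B_i.\]
Let $g_j$ assign $1$ and $-1$ alternately to the edges of $\gamma_j$, with value $(-1)^j$ on the first edge of $P$. By looking at the edges of the $A_i$, the $B_i$ and $P$, we see that $\sum_j\mu_jg_j=0$ if and only if all $\mu_j$ are equal.

Let the remaining $r-2$ parts be copies of $\mathbb Z_{2t}$. The edges of $Q$ are the tuples $(x,y,z_3,\dots,z_r)$ such that $xy$ is an edge of $\gamma_{z_3+\dots+z_r}$. A weighting sums to zero at all faces of types $1$ and $2$ if and only if, for each $z=(z_3,\dots,z_r)$, it restricts to a multiple $\mu_zg_{z_3+\dots+z_r}$. It then sums to zero at the faces of type $i\geq3$ if and only if $\mu_z$ does not depend on $z_i$. So the dependencies are exactly the weightings with constant $\mu_z$, and $Q$ is a simple cycle.

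We have $q=(2t+4)(2t)^{r-2}$. Each face of type $1$ or $2$ lies in exactly two edges, and there are $6t(2t)^{r-3}\leq2q/t$ faces of each other type. As ports take any two edges with $xy\in P$. An $(r-2)$-subset of a port that omits some $z_i$ extends to a face by any of the $2t$ vertices of part $i$. The subset $\{z_3,\dots,z_r\}$ extends by any vertex of $P$.
\end{proof}

The constant in Theorem \ref{main} comes from the next inequality.

\begin{lem}\label{ineq}
Let $G$ be an $r$-graph with $r\geq2$. Let $w$ be a nonnegative function on $\partial G$ such that $w(f)+w(g)\geq2$ for any two distinct faces $f,g$ of a common edge. Then
\[r\,e(G)\leq|\partial G|\Bigl(d!\sum_fw(f)\Bigr)^{1/d}.\]
\end{lem}

\begin{proof}
We use induction on $r$. For $r=2$, sum the hypothesis over all edges, and note that each degree is at most $|\partial G|$. For $r\geq3$ put $I=r!\,e(G)$, $F=d!\,|\partial G|$ and $Y=d!\sum_fw(f)$. We must show that $I\leq FY^{1/d}$.

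Define $I_v,F_v,Y_v$ in the same way for the link $\{\sigma-v:v\in\sigma\in G\}$ with the weights $f\mapsto w(f+v)$. These quantities sum over $v$ to $I,F,Y$. By induction $I_v\leq F_vY_v^{1/(d-1)}$. Also $I_v\leq F$, because the edges of the link are faces of $G$. By H\"older's inequality,
\[I=\sum_vI_v^{1/d}I_v^{(d-1)/d}\leq F^{1/d}\sum_vF_v^{(d-1)/d}Y_v^{1/d}\leq FY^{1/d}.\qedhere\]
\end{proof}

Taking $w=1$, we see in particular that
\begin{equation}\label{many}
\mbox{\em an $r$-graph of average codegree $k$ has at least $k^r/r!$ edges.}
\end{equation}

The last lemma is a standard decomposition of dense graphs.

\begin{lem}\label{walks}
For every $\eta\in(0,1)$ there are $\gamma>0$ and $h$ such that the vertex set of any graph on at most $n$ vertices has a partition with the following properties. At most $\eta n^2$ edges join different parts. Any two distinct vertices in the same part are joined by at least $\gamma n^{j-1}$ walks of length $j$, for some $3\leq j\leq h$.
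\end{lem}

\begin{proof}
Start with one part. While possible, split off as a singleton a vertex with fewer than $\eta n/2$ neighbors in its part, or split a part into sets $X,Y$ with $e(X,Y)<\eta|X||Y|$. Each kind of step cuts at most $\eta n^2/2$ edges in total.

Let $P$ be a final part with $|P|>1$, and let $u\in P$. Let $X_1$ be the set of neighbors of $u$ in $P$. Obtain $X_{i+1}$ from $X_i$ by adding all vertices of $P$ with at least $\eta|X_i|/2\geq\eta^2n/4$ neighbors in $X_i$. Since $e(X_i,P-X_i)\geq\eta|X_i||P-X_i|$, we have $|P-X_{i+1}|\leq(1-\eta/2)|P-X_i|$. By induction and the pigeonhole principle, every vertex of $X_i$ is the end of $\Omega_{\eta,i}(n^{j-1})$ walks from $u$ of some length $1\leq j\leq i$.

For some $i$ depending only on $\eta$ we have $|P-X_i|\leq\eta n/4$, so each vertex of $P$ has at least $\eta n/4$ neighbors in $X_i$. One more step therefore gives the same estimate for all vertices of $P$ with $2\leq j\leq i+1$. A further step gives it with $3\leq j\leq i+2$.
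\end{proof}

{\em Proof of Lemma \ref{dense}}. We may assume that $\eps$ is small, and it suffices to find a simple cycle with $(1-O(\eps))k^d/d!$ edges, where the constant in $O(\eps)$ depends only on $r$. Given $r,\alpha,\eps$, we choose a small $\beta>0$ and then a small $\eta>0$. We take $\gamma,h$ from Lemma \ref{walks}, then a large $t$, and finally we let $m$ be large. Note that $k\geq\alpha m$. By (\ref{many}), we can choose $\beta$ so that $2\beta m^r$ is at most an $\eps$-fraction of the number of edges of any $r$-graph of average codegree at least $k/2$.

\medskip
{\em Step 1: a well connected subhypergraph.}
Let $\Gamma$ be the graph on the edges of $G$ in which $\sigma$ and $\tau$ are adjacent if they are disjoint edges of an octahedron in $G$. Fix one such octahedron for each adjacent pair. Partition $V(\Gamma)$ by Lemma \ref{walks} with $n=m^r$.

Call a tuple $(x_1,\dots,x_d,y,y')$ \emph{split} if $\sigma=\{x_1,\dots,x_d,y\}$ and $\sigma'=\{x_1,\dots,x_d,y'\}$ are edges of $G$ in different parts. Suppose there are at least $\alpha\beta m^{r+1}$ split tuples. By Lemma \ref{super}, they contain $\beta'm^{2r+2}$ products of disjoint pairs $\{x_i,\bar x_i\}$, $\{y,\bar y\}$, $\{y',\bar y'\}$. In such a product, $\{\bar x_1,\dots,\bar x_d,\bar y\}$ is adjacent in $\Gamma$ to both $\sigma$ and $\sigma'$, so one of these two edges of $\Gamma$ joins different parts. An edge of $\Gamma$ arises in this way from $O(m^2)$ products. This is a contradiction if $\eta$ is small enough. So there are fewer than $\alpha\beta m^{r+1}$ split tuples.

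Assign each face to a part that contains the largest number of its edges. If a face has codegree $D\geq\alpha m$, and $D'$ of its edges lie outside that part, then it gives at least $DD'$ split tuples. So at most $\beta m^r$ edges have a face assigned to a part other than their own. Delete these edges. What remains of the parts is a family of $r$-graphs with pairwise disjoint sets of faces. One of them, $G_1$, has average codegree at least $(1-\eps)k$.

Let $Z$ contain each vertex of $G$ independently with probability $\eps$, and let $G_2$ consist of the edges of $G_1$ that avoid $Z$. A \emph{chain} is a walk $\tau_0,\dots,\tau_j$ in $\Gamma$ such that $\tau_1,\dots,\tau_{j-1}$ are pairwise disjoint subsets of $Z$. For distinct $\tau_0,\tau_j\in G_1$ and the length $j$ given by Lemma \ref{walks}, only $O(m^{r(j-1)-1})$ of the walks violate disjointness. Changing whether one vertex lies in $Z$ changes the number of these chains by $O(m^{r(j-1)-1})$, and changes $e(G_2)$ by at most $m^{r-1}$. So by the bounded differences inequality and a union bound, we can fix $Z$ such that
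\begin{itemize}
\item[(a)] $G_2$ has average codegree at least $(1-O(\eps))k$;
\item[(b)] any two distinct edges of $G_2$ are joined by at least $\frac12\gamma\eps^{rh}m^{r(j-1)}$ chains of length $j$, for some $3\leq j\leq h$.
\end{itemize}

{\em Step 2: packing.}
Take $Q$ from Lemma \ref{gadget}, and let $v$ be its number of vertices. We claim that
\begin{equation}\label{pack}
\mbox{\em $G_2$ contains $p$ face-disjoint copies of $Q$, where $pq\geq(1-O(\eps))k^d/d!$.}
\end{equation}

Put $\xi=m^{d-v+1/2}$. Give each embedding $\phi$ of $Q$ in $G_2$ a weight in $[0,\xi]$, so that the embeddings using any one face have total weight at most $1$. Let $\nu$ be the largest possible sum of the weights. Since $Q$ has at least $q$ faces, $q\nu\leq m^d$. Two distinct faces cover at least $d+1$ vertices, so the embeddings using both have total weight $O(m^{v-d-1}\xi)=o(1)$. Lemma \ref{kahn} therefore gives $p\geq(1-\eps)\nu$ face-disjoint copies. It remains to bound $q\nu$ from below.

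By linear programming duality, there are nonnegative numbers $y_f$ for $f\in\partial G_2$ and $z_\phi$ such that
\[\sum_fy_f+\xi\sum_\phi z_\phi=\nu,\qquad z_\phi+\sum_{f\in\partial\phi(Q)}y_f\geq1\quad\text{for all }\phi.\]
Put $w(f)=qy_f$, so that $\sum_fw(f)\leq q\nu\leq m^d$. At most $\beta m^d$ faces have $w(f)>1/\beta$, and they lie in at most $\beta m^r$ edges. Call an edge of $G_2$ \emph{light} if it has no such face, and it has distinct faces $f,g$ with $w(f)+w(g)\leq2-6\eps$.

Suppose there are at least $\beta m^r$ light edges. Order each of them so that $f$ omits the first vertex and $g$ omits the second. Then $\Omega(m^r)$ of the ordered edges have the same value of $\lceil w(f)/\eps\rceil$, say $i$. For these, $w(f)\leq i\eps$ and $w(g)\leq2-5\eps-i\eps$. By Lemma \ref{super}, $\Omega(m^v)$ embeddings $\phi$ send every edge of $Q$, ordered by parts, to one of these ordered edges. If $t$ is large, Lemma \ref{gadget}(i) shows that each such $\phi$ satisfies
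\[\sum_{f\in\partial\phi(Q)}y_f\leq\frac{2-5\eps}2+\frac{2r}{\beta t}\leq1-2\eps,\]
and hence $z_\phi\geq2\eps$. Then $\nu=\Omega(\xi m^v)=\Omega(m^{d+1/2})$, a contradiction.

Delete from $G_2$ the light edges and the edges with a face of weight above $1/\beta$. At most $2\beta m^r$ edges are lost, so the average codegree is still at least $(1-O(\eps))k$. Lemma \ref{ineq} applies to the remaining $r$-graph with the function $w/(1-3\eps)$. It gives $q\nu\geq\sum_fw(f)\geq(1-O(\eps))k^d/d!$, and (\ref{pack}) follows.

\medskip
{\em Step 3: joining the copies.}
Let the copies be $Q_1,\dots,Q_p$, and let $\sigma_i^-,\sigma_i^+$ be the ports of $Q_i$. A vertex set $I$ with $|I|\leq d-1$ lies in at most $m^{d-|I|}$ faces. If it lies in a port of $Q_i$, then it lies in at least $2t$ faces of $Q_i$, by Lemma \ref{gadget}(ii). So $I$ lies in at most $m^{d-|I|}/t$ ports.

For each $i<p$, independently, choose one of the chains from $\sigma_i^+$ to $\sigma_{i+1}^-$ given by (b), uniformly at random. Call a face of one of its octahedra \emph{new} if it meets $Z$. The other faces of these octahedra are faces of the two ports. There is a constant $C$, independent of $t$ and $m$, such that a chain has at most $C$ new faces, and a given $d$-set $f$ is a new face of the $i$th chain with probability at most $Cm^{-|f\cap Z|}$. The second bound follows from (b), since all vertices of $f\cap Z$ must occur among the $r(j-1)$ interior vertices of the chain. Moreover, the probability is zero unless $f-Z$ lies in one of the two ports, and this happens for at most $m^{|f\cap Z|}/t$ values of $i$. So the expected number of chains having $f$ as a new face is at most $C/t$.

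Let $\mathcal E_{ii'}$ be the event that two distinct chains $i$ and $i'$ share a new face. Then $\sum_{i'}\Pr(\mathcal E_{ii'})\leq C^2/t\leq1/8$ for each $i$. Thus the events that share an index with $\mathcal E_{ii'}$, itself included, have total probability at most $1/4$. By the asymmetric Local Lemma \cite{MR}, we can choose the chains so that none of these events occurs.

Now list $Q_1$, the octahedra of the first chain in order, $Q_2$, the octahedra of the second chain, and so on. Since chains have length at least $3$, consecutive octahedra share exactly the vertices of one edge. Nonconsecutive octahedra of a chain share no vertex of $Z$, and so share no face, as the two ports have no common face. It follows that each member of the list after the first shares one edge with its predecessor, and shares no faces with the earlier members other than the faces of that edge. These shared edges are distinct. Repeated use of Lemma \ref{glue} gives a simple cycle containing all edges of $Q_1,\dots,Q_p$ except possibly the ports. It has at least $p(q-2)\geq(1-O(\eps))k^d/d!$ edges.
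\qed

\medskip
{\em Proof of Theorem \ref{main}}. Again it suffices to prove the bound with $O(\eps)$ in place of $\eps$, for small $\eps$. We may assume that $c(H)\leq k^d$, and that $H$ is edge-minimal among nonempty $r$-graphs with $r\,e(H)\geq k\rk(H)$. Let $M$ be the matroid represented by the boundaries of the edges of $H$. Its circuits are the simple cycles. By minimality, every nonempty set $A$ of edges satisfies
\begin{equation}\label{local}
r|A|\geq k\bigl(\rk(H)-\rk(H-A)\bigr)=k\bigl(\rk(A)-\lambda(A)\bigr).
\end{equation}
Put $R=26k^d/\eps$ and $k'=(1-\eps)k$. We claim that
\begin{equation*}
\mbox{\em some nonempty set $A$ of edges has $\rk(A)\leq2R$ and $r|A|\geq k'\rk(A)$.}
\end{equation*}

If $\rk(H)\leq R$, take $A=H$. Otherwise take the tree given by Theorem \ref{bw}, and root it at a new vertex subdividing an edge. Choose a lowest vertex for which the set $A$ of leaves below it has rank greater than $R$. This vertex has two children, so $\rk(A)\leq2R$. Also $\lambda(A)\leq26k^d<\eps\rk(A)$, and the claim follows from (\ref{local}).

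Let $G$ be a minimal nonempty subset of $A$ with $r\,e(G)\geq k'\rk(G)$, and let $m$ be the number of vertices covered by $G$. Deleting all edges that contain a given face lowers the rank. So by minimality, every face of $G$ has codegree at least $k'/r$. In particular $m\geq k'/r$.

Every face of $G$ lies in some edge of any given basis of $G$, so $|\partial G|\leq r\rk(G)\leq2rR$. On the other hand, any proper subset of a face can be extended by one vertex to a subset of a face in at least $k'/r$ ways. Counting ordered faces gives
\[m(k'/r)^{d-1}\leq d!\,|\partial G|\leq2\,r!\,R.\]
Hence $m=O_{r,\eps}(k)$, and all codegrees in $G$ are at least $\alpha m$ for some $\alpha=\alpha(r,\eps)>0$.

Finally we compare $\rk(G)$ with $|\partial G|$. Let $Z$ contain each vertex independently with probability $k^{-1/2}$. For large $k$, a given face $f$ avoids $Z$ and forms an edge with some vertex of $Z$ with probability at least $1-\eps$. Choose one such edge for each face with this property. The chosen edges have independent boundaries, since $f$ is the only face of its edge that avoids $Z$. Thus $\rk(G)\geq(1-\eps)|\partial G|$, and $G$ has average codegree at least $(1-\eps)^2k$. Lemma \ref{dense} now gives $c(H)\geq c(G)\geq(1-O(\eps))k^d/d!$.
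\qed

\section{Proof of Corollary \ref{cliques}}

Fix a small $\eps'>0$ and put $\ell=(1+\eps')k$. For large $k$, Theorem \ref{main} shows that every subhypergraph $G$ of $H$ satisfies
\begin{equation}\label{sub}
r\,e(G)\leq\ell\rk(G)\leq\ell\,|\partial G|.
\end{equation}
In particular $N_r(H)\leq\frac\ell r\rk(H)$.

Let $j>r$. For a set $X$ of $j-r$ vertices, let $G_X$ consist of the edges $\sigma$ disjoint from $X$ such that $\sigma\cup X$ is a clique of $H$. If $f$ is a face of $G_X$, then $f\cup X$ is a clique of order $j-1$. Summing (\ref{sub}) over all $G_X$, we obtain
\[r\binom jrN_j(H)\leq\ell\binom{j-1}{r-1}N_{j-1}(H),\]
that is, $jN_j(H)\leq\ell N_{j-1}(H)$. (For graphs, inequalities of this type are due to Ning and Peng \cite{NP}.) Therefore
\[N_s(H)\leq\frac{(r-1)!\,\ell^{\,s-r+1}}{s!}\rk(H)\leq(1+\eps)\frac{\rk(H)}{\binom{k-1}{r-1}}\binom ks,\]
provided that $\eps'$ is small and $k$ is large. The second inequality of the corollary holds because $\rk(H)\leq\rk(K_n^r)=\binom{n-1}{r-1}$.
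\qed

\medskip
For $r=2$ the corollary holds without the factor $1+\eps$, by Theorems \ref{EG} and \ref{Luo}. Whether this factor can be removed for $r\geq3$ and large $k$ is not settled here.

\end{document}
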